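\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{An exact Feller condition for positive definite jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a stochastic differential equation on the positive definite matrices has a global strong solution that never reaches the boundary. For Lipschitz drift and $C^{1,1}$ covariance we give a necessary and sufficient condition, which involves only matrices of corank one. It is equivalent to a local form of the sufficient condition of Mayerhofer, Pfaffel and Stelzer. For rougher coefficients we show that their condition may be violated near a thin part of the boundary.

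For the matrix Cox--Ingersoll--Ross equation with exponent $1/2<\alpha<1$ in dimension $d\ge2$, a constant inward drift never suffices. For affine drift and an invertible volatility matrix we find the exact range of parameters, including the critical ones. At criticality the boundary is avoided if $d\geq3$, whereas for $d=2$ a transition occurs at $\alpha=3/4$.
\end{abstract}
\maketitle

\section{Introduction}

Mayerhofer, Pfaffel and Stelzer \cite{MPS} constructed global strong solutions for a large class of stochastic differential equations (SDEs) on the cone $S_d^{++}$ of positive definite matrices. Their principal example is
\begin{equation}\label{eq:model}
\begin{aligned}
dX_t={}&X_{t-}^\alpha dB_tQ+Q^\top dB_t^\top X_{t-}^\alpha+\bigl(X_{t-}\beta+\beta^\top X_{t-}+\Gamma(X_{t-})+b\bigr)dt\\
&+K(X_{t-})dJ_t,\qquad X_0=x\in S_d^{++},
\end{aligned}
\end{equation}
where $B$ is a matrix Brownian motion and $J$ is an increasing jump process. The exponent $\alpha=1/2$ gives the Wishart processes of \cite{Bru} and affine diffusions as in \cite{CFMT}. The exponents $1/2<\alpha<1$ give generalised Cox--Ingersoll--Ross (GCIR) processes, and $\alpha=1$ gives GARCH diffusions.

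The coefficients are locally Lipschitz inside the cone, so the issue is whether the boundary is reached. The main result of that paper, \cite[Theorem 3.4]{MPS}, rules this out when the drift of $\log\det X$ is bounded below by a locally integrable function of time. Two questions about the sharpness of this criterion are raised in \cite[Section 5]{MPS}. Is the resulting condition $b\succeq(d+1)Q^\top Q$ for Wishart processes necessary? For $\alpha>1/2$, is a constant inward drift enough, as it is when $d=1$?

We improve the theorem in two ways. First, the lower bound is needed only locally, and only away from a thin subset of the boundary (Theorem \ref{th:general}). Second, for Lipschitz drift and $C^{1,1}$ covariance, the local bound is also necessary, and it is equivalent to a pointwise condition on the matrices of rank $d-1$ (Theorem \ref{th:iff}). No ellipticity is assumed there. The answers to the two questions are yes and no, respectively.

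The covariance of a GCIR process is not $C^{1,1}$, and the case of equality in the pointwise condition is then delicate. For affine drift and invertible $Q$ we settle it in Theorem \ref{th:gcir}. For instance, let $d\ge2$, $1/2<\alpha<1$, $Q=I_d$, $J=0$, $b=b_0I_d$ and $\Gamma(x)=\gamma\tr(x)I_d$ with $\gamma>0$. Put
\begin{equation}\label{eq:bstar}
p=2\alpha-1,\qquad b_*=(d-1)(1-p)(p/\gamma)^{p/(1-p)}.
\end{equation}
Whatever $\beta$ and the starting point, the solution almost surely stays positive definite if and only if
\[
b_0>b_*,\qquad\text{or}\qquad b_0=b_*\ \text{ and }\ (d\geq3\text{ or }\alpha>3/4).
\]

The criterion of \cite{MPS} has been carried over to symmetric cones \cite[Section 6]{CKMT} and to the simplex \cite{GM}. Related sufficient conditions on other state spaces are given in \cite{SV,ABI}. The closest result in the converse direction is that of Filipovi\'c and Larsson \cite[Theorem 5.7]{FL}, who give separate conditions for attainment and for non-attainment by continuous polynomial diffusions. Our pointwise condition is a form of the classical Fichera condition for smooth domains, see \cite{FrBook} and, for a recent treatment, \cite{BX}. The cone is not smooth, and the point of Theorem \ref{th:iff} is that its corners impose no further condition, even in the case of equality. That diffusions avoid submanifolds of codimension two goes back to \cite{Fr74,Ram}. We need a version for degenerate H\"older covariances with jumps, and prove it below. We know of no earlier necessary condition for matrix GCIR processes.

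Section \ref{sec:notation} fixes the notation. Section \ref{sec:results} states the results, first for Wishart processes, then for the general SDE, and then for GCIR and GARCH diffusions. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:final} lists what is not covered.

\section{Notation and general set-up}\label{sec:notation}

All processes live on a filtered probability space satisfying the usual hypotheses. We use the following conventions.
\begin{itemize}
\item $M_d$, $S_d$, $S_d^+$ and $S_d^{++}$ are the real, symmetric, positive semidefinite and positive definite $d\times d$ matrices. They carry the scalar product $\langle x,y\rangle=\tr(x^\top y)$ and its norm $\|\cdot\|$. The order induced by $S_d^+$ is $\preceq$. For $u,v\in\R^d$ we put $u\odot v=\frac12(uv^\top+vu^\top)$.
\item $\partial_1$ is the set of matrices of rank $d-1$ in $S_d^+$. A \emph{boundary pair} $(z,u)$ consists of $z\in S_d^+$ and a unit vector $u$ with $zu=0$. It is the limit of the boundary pairs $(z+\varepsilon(I_d-uu^\top),u)$, whose first entries lie in $\partial_1$.
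\item $J$ is an adapted c\`adl\`ag process with $J_t=\sum_{0<s\le t}\Delta J_s$ and $\Delta J_s\in S_d^+$. We call $J$ a \emph{subordinator} if, together with the driving Brownian motion, it forms a L\'evy process for the given filtration. This includes $J=0$. For a subordinator with L\'evy measure $\nu$ we put $c_J=\int(\|y\|\wedge1)\,\nu(dy)<\infty$.
\item For $x\in S_d^{++}$, $K(x)$ is a linear map of $S_d$ preserving $S_d^+$. The function $K$ is locally Lipschitz and of linear growth.
\item In \eqref{eq:model}, $\alpha\in[1/2,1]$, $Q,\beta\in M_d$ and $b\in S_d$. The function $\Gamma:S_d^+\to S_d$ is Lipschitz on bounded sets, of linear growth, and normalised by $\Gamma(0)=0$. We write $p=2\alpha-1$ and $q(u)=|Qu|^2$.
\end{itemize}

Every SDE below has locally Lipschitz coefficients on $S_d^{++}$ and positive semidefinite jumps. By localisation (see \cite[Chapter V]{Protter}) it has a unique strong solution, with $X_t$ and $X_{t-}$ in $S_d^{++}$, on a maximal interval $[0,T_x)$. If $T_n$ is the minimum of $n$ and the exit time from $\{y:n^{-1}I_d\prec y\prec nI_d\}$, then $T_n<T_x$ and $T_n\uparrow T_x$.

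We call the SDE \emph{globally solvable} if $T_x=\infty$ almost surely for every $x\in S_d^{++}$. This means that it has a unique global strong solution on $S_d^{++}$ in the sense of \cite{MPS}. We call $z\in\partial S_d^+$ \emph{accessible} if, for every $t>0$, we have $\PP(T_x\le t)>0$ for all $x\in S_d^{++}$ close enough to $z$. The letter $C$ denotes constants that may change from line to line.

\section{Statement of the main results}\label{sec:results}

\subsection{Wishart diffusions with jumps}

We begin with $\alpha=1/2$ and recall \cite[Corollary 3.2]{MPS}.

\begin{proposition}
Let $\alpha=1/2$. If $\Gamma$ takes values in $S_d^+$ and $b\succeq(d+1)Q^\top Q$, then \eqref{eq:model} is globally solvable for every $J$.
\end{proposition}

Theorem \ref{th:iff} below turns this into an equivalence.

\begin{corollary}\label{cor:wishart}
Let $\alpha=1/2$ and consider the condition
\begin{equation}\label{eq:wishart}
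u^\top(b+\Gamma(z))u\geq(d+1)q(u)\quad\text{for all boundary pairs }(z,u).
\end{equation}
If $\Gamma$ takes values in $S_d^+$, it is equivalent to $b\succeq(d+1)Q^\top Q$.
\begin{enumerate}
\item[(i)] If \eqref{eq:wishart} holds, then \eqref{eq:model} is globally solvable for every $J$. If it fails, then \eqref{eq:model} is globally solvable for no subordinator $J$.
\item[(ii)] Suppose that \eqref{eq:wishart} fails and $J$ is a subordinator. If $Q$ is invertible, or if $Q\ne0$ and $\Gamma=0$, then $\PP(T_x\le t)>0$ for all $x\in S_d^{++}$ and $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence is seen by taking $z=0$. Part (i) follows from Theorem \ref{th:iff} and Lemma \ref{lem:model}. Lemma \ref{lem:reach} then gives (ii) for invertible $Q$.

If $Q\neq0$ and $\Gamma=0$, the unit vectors with $u^\top bu<(d+1)q(u)$ form a non-empty open subset of the sphere, so one of them has $q(u)>0$. Put
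\begin{equation}\label{eq:z}
w=Q^\top Qu/q(u),\qquad z=(I_d-wu^\top)\,x\,(I_d-uw^\top).
\end{equation}
Then $z\in\partial_1$ and $zu=0$, so $z$ is accessible by Theorem \ref{th:iff}(i). Moreover $z-x=v\odot w$ for some vector $v$, and $w$ is in the range of $Q^\top$. Hence Lemma \ref{lem:reach} applies.
\end{proof}

\begin{remark}
Hitting results for $b$ proportional to $Q^\top Q$ are in \cite[Theorem 1.4]{DDMY} and \cite{May}. For continuous affine diffusions, attainment from suitable starting points is essentially contained in \cite[Theorem 5.7(iii)]{FL}. The corollary adds jumps, non-linear drifts and arbitrary starting points.
\end{remark}

\subsection{The general SDE and the existence results}

Let $W^1,\dots,W^N$ be independent Brownian motions and consider
\begin{equation}\label{eq:sde}
dX_t=\sum_{k=1}^N\sigma_k(t,X_{t-})dW^k_t+H(t,X_{t-})dt+K(X_{t-})dJ_t,\qquad X_0=x\in S_d^{++}.
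\end{equation}
We assume throughout that
\begin{itemize}
\item $\sigma_k,H:\R_+\times S_d^{++}\to S_d$ are measurable, bounded on bounded sets, and locally Lipschitz in $x$, locally uniformly in $t$;
\item for every $t_0$ there is $C$ with $\tr H(t,x)\le C(1+\tr x)$ for $t\le t_0$ and $x\in S_d^{++}$.
\end{itemize}
The drift of $\log\det X$, without its jump part, is
\[
\Lambda(t,x)=\tr\bigl(H(t,x)x^{-1}\bigr)-\frac12\sum_k\tr\bigl(\sigma_k(t,x)x^{-1}\sigma_k(t,x)x^{-1}\bigr).
\]
If the $\sigma_k$ do not depend on $t$, the \emph{covariance} is the form
\[
a_x(y,y')=\sum_k\langle\sigma_k(x),y\rangle\langle\sigma_k(x),y'\rangle,\qquad a_x(y)=a_x(y,y),\qquad y,y'\in S_d.
\]

The equation of \cite[Theorem 3.4]{MPS} has noise $F\,dB\,G+G^\top dB^\top F^\top$ and coefficients of linear growth, so it is a special case of \eqref{eq:sde}. With $f=FF^\top$ and $g=G^\top G$ one finds
\[
\Lambda=\tr(Hx^{-1})-\tr(fx^{-1})\tr(gx^{-1})-\tr(fx^{-1}gx^{-1}).
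\]
The hypothesis of that theorem is $\Lambda(t,x)\geq c(t)$ on all of $\R_+\times S_d^{++}$, with $c$ locally integrable.

\begin{definition}
(i) The \emph{exceptional set} $\Sigma$ consists of those $z\in\partial S_d^+$ for which there is no neighbourhood $U$ and locally integrable $c$ such that $\Lambda(t,x)\geq c(t)$ on $\R_+\times(U\cap S_d^{++})$.

(ii) Suppose that the $\sigma_k$ do not depend on $t$, and that $a$ is H\"older continuous on bounded sets, so that it extends to $S_d^+$. A set $E\subset\partial S_d^+$ is then called \emph{thin} if there are countably many embedded $C^2$ submanifolds of $S_d$ such that each $z\in E$ lies on one of them, say $M$, with
\[
\rank a_z\geq\dim M+2.
\]
\end{definition}

\begin{theorem}\label{th:general}
Let $x\in S_d^{++}$.
\begin{enumerate}
\item[(i)] Almost surely on $\{T_x<\infty\}$, the limit $X_{T_x-}$ exists and belongs to $\Sigma$.
\item[(ii)] If $J$ is a subordinator and $E$ is thin, then $\PP(T_x<\infty,\,X_{T_x-}\in E)=0$.
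\end{enumerate}
Hence \eqref{eq:sde} is globally solvable if $\Sigma$ is empty, or if $\Sigma$ is thin and $J$ is a subordinator.
\end{theorem}

The case of empty $\Sigma$ already contains \cite[Theorem 3.4]{MPS}.

For the converse, call \eqref{eq:sde} \emph{regular} if $\sigma_k$ and $H$ do not depend on $t$, the function $a$ is $C^1$, and $H$ and $Da$ are uniformly continuous on bounded subsets of $S_d^{++}$. Then $H$, $a$ and $Da$ extend continuously to $S_d^+$. Call the equation \emph{Lipschitz regular} if moreover $H$ and $Da$ are Lipschitz on bounded sets.

For a regular equation and $z\in\partial_1$, let $u$ be a unit null vector of $z$. Let $\lambda_2,\dots,\lambda_d$ be the positive eigenvalues, with orthonormal eigenvectors $u_2,\dots,u_d$. Define
\[
\Phi(z)=u^\top H(z)u-\sum_{j=2}^d\frac{a_z(u\odot u_j)}{\lambda_j}-\frac12\,\frac{d}{ds}\Big|_{s=0+}a_{z+suu^\top}(uu^\top).
\]
The sum is the trace of the form $v\mapsto a_z(u\odot v)$ against the pseudo-inverse of $z$. So $\Phi$ is well defined and continuous on $\partial_1$. We also need the tangency condition
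\begin{equation}\label{eq:T}
a_z(uu^\top)=0\quad\text{for all boundary pairs }(z,u)\text{ with }z\in\partial_1.
\end{equation}

\begin{theorem}\label{th:iff}
Let \eqref{eq:sde} be regular.
\begin{enumerate}
\item[(i)] Let $J$ be a subordinator and let $z\in\partial_1$ have unit null vector $u$. If $a_z(uu^\top)>0$, or if \eqref{eq:T} holds and $\Phi(z)<0$, then $z$ is accessible.
\item[(ii)] If \eqref{eq:T} holds and $z\in\partial S_d^+$ has a neighbourhood $U$ with $\inf_{U\cap\partial_1}\Phi>0$, then $z\notin\Sigma$.
\item[(iii)] If \eqref{eq:sde} is Lipschitz regular, the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{eq:sde} is globally solvable for every $J$;
\item[(b)] \eqref{eq:sde} is globally solvable for some subordinator $J$;
\item[(c)] \eqref{eq:T} holds and $\Phi\geq0$ on $\partial_1$;
\item[(d)] $\Lambda$ is bounded below on bounded subsets of $S_d^{++}$.
\end{enumerate}
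\end{enumerate}
\end{theorem}

\begin{remark}
Neither Lipschitz assumption in (iii) can be replaced by a H\"older condition. The scalar equations $dX=X^\alpha dW$ and $dX=-X^\alpha dt$ with $1/2<\alpha<1$ satisfy (c), and both reach zero. In the definition of thin sets, $\dim M+2$ cannot be replaced by $\dim M+1$. Indeed, in Section \ref{sec:critical} the boundary is reached although $\Sigma$ lies on a curve along which $a$ has rank two.
\end{remark}

\subsection{Generalised Cox--Ingersoll--Ross processes and GARCH diffusions}

Let now $1/2<\alpha\le1$. For boundary pairs $(z,u)$ and for unit vectors $u$ put
\[
\theta(z,u)=u^\top(b+\Gamma(z))u-\tr(z^{p})\,q(u),\qquad m(u)=\inf\{\theta(z,u):z\in S_d^+,\ zu=0\}.
\]

\begin{corollary}\label{cor:gcir}
Let $1/2<\alpha\le1$.
\begin{enumerate}
\item[(i)] If $\theta>0$ at all boundary pairs, or if $\alpha=1$ and $m\geq0$, then \eqref{eq:model} is globally solvable for every $J$.
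\item[(ii)] Suppose that $m(u)<0$ for some $u$. Let $J$ be a subordinator and $t>0$. Then $\PP(T_x\le t)>0$ for some $x$, and for all $x$ if $Q$ is invertible.
\item[(iii)] If $d\geq2$, $Q\ne0$ and $\Gamma=0$, then (ii) applies for all $b$ and $\beta$. If moreover $\rank Q\geq2$, its conclusion holds for all $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:model}, \eqref{eq:T} holds and $\Phi(z)=\theta(z,u)$ on $\partial_1$. The function $\theta$ is continuous on the closed set of boundary pairs. Compactness of the sphere and Theorem \ref{th:iff}(ii) therefore give
\begin{equation}\label{eq:Sigma}
\Sigma\subset\{z:\theta(z,u)\le0\text{ for some boundary pair }(z,u)\}.
\end{equation}
Now (i) follows from Theorem \ref{th:general} and, for $\alpha=1$, from Theorem \ref{th:iff}(iii). Part (ii) follows from Theorem \ref{th:iff}(i) and Lemma \ref{lem:reach}.

For (iii), take a unit vector $u$ with $q(u)>0$ and define $z$ by \eqref{eq:z}. Then $\theta(z+svv^\top,u)\to-\infty$ as $s\to\infty$, for every non-zero $v\perp u$. If $\rank Q\geq2$, we can choose $v$ in the range of $Q^\top$, and Lemma \ref{lem:reach} applies to $z+svv^\top$.
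\end{proof}

For GARCH diffusions the exact condition is thus $m\geq0$. For $\alpha<1$ it remains to treat the case where $\theta$ is non-negative and has zeros.

\begin{theorem}\label{th:gcir}
Let $d\ge2$, $1/2<\alpha<1$, and let $\Gamma$ be linear. Suppose that $Q$ is invertible or, more generally, that $\rank Q\geq2$ and $u^\top bu>0$ for all non-zero $u\in\ker Q$. Then \eqref{eq:model} is globally solvable for every subordinator $J$ if and only if $m\geq0$ and at least one of the following holds:
\[
d\geq3,\qquad\alpha>3/4,\qquad m\not\equiv0.
\]
If this condition fails, $Q$ is invertible and $J=0$, then $\PP(T_x\le t)>0$ for all $x\in S_d^{++}$ and $t>0$.
\end{theorem}

The function $m$ is explicit. For linear $\Gamma$, let $A(u)$ be the symmetric operator on $u^\perp$ with $v^\top A(u)v=u^\top\Gamma(vv^\top)u$. If $q(u)>0$, then $m(u)=-\infty$ unless $A(u)$ is positive definite, in which case
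\begin{equation}\label{eq:m}
m(u)=u^\top bu-(1-p)\,q(u)\tr\Bigl(\bigl(p\,q(u)A(u)^{-1}\bigr)^{p/(1-p)}\Bigr).
\end{equation}
In the example of the introduction this gives $m\equiv b_0-b_*$, with $b_*$ as in \eqref{eq:bstar}. For $b_0=b_*$ and $\mu=(p/\gamma)^{1/(1-p)}$ one has $\Lambda(\diag(\lambda,\mu,\dots,\mu))=-2\lambda^{p-1}+O(1)$ as $\lambda\downarrow0$. So the critical equation is out of reach of \cite[Theorem 3.4]{MPS}, even in localised form.

\section{Proofs}\label{sec:proofs}

For $C^2$ functions on an open subset of $S_d^{++}$ we write
\[
\cL V=\langle H,\nabla V\rangle+\frac12\sum_kD^2V(\sigma_k,\sigma_k),\qquad\cC(V,V')=a(\nabla V,\nabla V'),\qquad\cC(V)=\cC(V,V).
\]
Thus $\Lambda=\cL\log\det$. Since the jumps have finite variation, It\^o's formula reads
\[
dV(X_t)=\cL V(t,X_t)\,dt+\sum_k\langle\nabla V,\sigma_k\rangle(t,X_{t-})\,dW_t^k+V(X_t)-V(X_{t-}).
\]

\subsection{A local McKean argument and a barrier}

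The first lemma is a local variant of McKean's argument \cite[Proposition 4.3]{MPS}. It allows jumps in the unfavourable direction.

\begin{lemma}\label{lem:mckean}
Let $O\subset S_d^{++}$ be open and bounded, and let $V\in C^2(O)$ and $\ell\in C(O)$ be non-negative. Assume that $\ell=0$ or that $J$ is a subordinator. Assume also that for every $C>0$ there is a locally integrable $c$ with $\cL V+C\ell\le c(t)$ on $\R_+\times O$. For $s>0$ let $\tau_s$ be the infimum of the times $t\geq s$ at which one of the conditions
\begin{equation}\label{eq:tau}
t<T_x,\qquad X_{t-},X_t\in O,\qquad V(X_t)-V(X_{t-})\le\ell(X_{t-})\|\Delta X_t\|
\end{equation}
fails.
\begin{enumerate}
\item[(i)] Almost surely on $\{\tau_s<\infty\}$, the process $V(X)$ is bounded on $[s,\tau_s)$.
\item[(ii)] Suppose that $O=U\cap S_d^{++}$ for an open ball $U$, that $V$ tends to $\infty$ at every point of $U\cap\partial S_d^+$, and that
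\begin{equation}\label{eq:jump}
V(y')-V(y)\le\ell(y)\|y'-y\|\quad\text{for all }y\preceq y'\text{ in }O.
\end{equation}
Then $\PP(T_x<\infty,\ X_{T_x-}\text{ exists and lies in }U)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $t_0>s$ and $v>0$, and work on the event $\{s<\tau_s,\,V(X_s)\le v\}\in\mathcal F_s$. Exhaust $O$ by increasing open sets $O_n$ with compact closure in $O$. Let $\zeta_n$ be the minimum of $\tau_s$, $t_0$ and the first exit time from $O_n$ after $s$.

Since $O$ is bounded, there is $C$ with $\|\Delta X_t\|\le C(\|\Delta J_t\|\wedge1)$ on $[s,\tau_s)$. Put $\tilde J_t=\sum_{r\le t}(\|\Delta J_r\|\wedge1)-c_Jt$ and
\[
N_t=\sum_k\int_s^{t\wedge\zeta_n}\langle\nabla V,\sigma_k\rangle(r,X_{r-})\,dW^k_r+C\int_{(s,t\wedge\zeta_n]}\ell(X_{r-})\,d\tilde J_r,
\]
omitting the last term if $\ell=0$. This is a martingale with non-negative jumps. With $v'=v+\int_0^{t_0}|c|$, It\^o's formula gives
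\[
0\le V(X_t)\le v'+N_t\qquad\text{for }s\le t<\zeta_n.
\]
Hence $v'+N\geq0$ at all times, including $\zeta_n$. By the maximal inequality, $V(X)$ exceeds $R$ on $[s,\zeta_n)$ with probability at most $v'/R$. These intervals increase to $[s,\tau_s\wedge t_0)$. Let $n$, then $R$, and finally $v$ and $t_0$ tend to infinity.

(ii) On the event in question $X_{T_x-}\in\partial S_d^+$, and $s<\tau_s=T_x$ for some rational $s$. Then $V(X_t)\to\infty$ as $t\uparrow\tau_s$, which has probability zero by (i).
\end{proof}

The second lemma adapts the classical barrier argument to jumps.

\begin{lemma}\label{lem:barrier}
Let the coefficients be independent of $t$. Let $U$ be an open ball centred at $z\in\partial S_d^+$, and put $O=U\cap S_d^{++}$. Let $V\in C^2(O)$ be non-negative, with $V(y)\to0$ and $\cL V(y)\to-\infty$ as $y\to z$. Then $z$ is accessible if $J=0$.

The point $z$ is accessible for every subordinator if, in addition, \eqref{eq:jump} holds with a continuous $\ell\geq0$ such that $\cL V\le-\varepsilon\ell$ for some $\varepsilon>0$.
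\end{lemma}

\begin{proof}
Put $\tilde V(y)=V(y)+\|y-z\|^2$. Choose $r>0$ such that $U$ contains the closed ball of radius $2r$ about $z$, and such that $\cL\tilde V(y)\le\frac12\cL V(y)-2$ and $\cL V(y)\le0$ for $\|y-z\|\le r$. Let $\zeta$ be the first time at which $\|X-z\|\geq r$, and put $\zeta_n=\zeta\wedge T_n\wedge t$. If $J=0$ and $\|x-z\|<r$, It\^o's formula gives
\begin{equation}\label{eq:dynkin}
\E\bigl[\tilde V(X_{\zeta_n})+\zeta_n\bigr]\le\tilde V(x).
\end{equation}
On $\{T_n>t\}$ the integrand is at least $r^2\wedge t$. Hence $\PP(T_x>t)\le\tilde V(x)/(r^2\wedge t)$, which is less than one for $x$ near $z$.

For a subordinator $J$, let $J^\delta$ be the sum of its jumps of norm at most $\delta<1$. Then $c_{J^\delta}\to0$ as $\delta\to0$. Consider the equation driven by $J^\delta$. For small $\delta$, a jump at a time up to $\zeta_n$ cannot leave $U$. The jumps of $\tilde V(X)$ contribute at most $Cc_{J^\delta}(\ell+1)\le\frac12\varepsilon\ell+1$ to its drift. So \eqref{eq:dynkin} and its consequence hold for this equation.

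Its solution is a function of $(W,J^\delta)$. By the L\'evy--It\^o decomposition, $J-J^\delta$ is an independent compound Poisson process. It vanishes on $[0,t]$ with positive probability, and on this event the two solutions agree up to time $t$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}

\begin{proof}[Proof of (i)]
Fix $t_0$ and let $V(y)=\log(1+\tr y)$. For $t\le t_0$ we have $\cL V\le C$ and $V(X_t)-V(X_{t-})\le C\|\Delta J_t\|$. So for $t<T_x\wedge t_0$,
\[
0\le V(X_t)\le V(x)+Ct_0+C\sum_{r\le t_0}\|\Delta J_r\|+M_t,
\]
where $M$ is a continuous local martingale on $[0,T_x)$. As $t\uparrow T_x$, such a process either converges in $\R$ or oscillates between $-\infty$ and $\infty$ \cite[Lemma 4.2]{MPS}. On $\{T_x\le t_0\}$ it is bounded below, so it converges and $X$ is bounded. The integrands in \eqref{eq:sde} are then bounded along the path, and $X_{T_x-}$ exists. By maximality of $T_x$ it lies in $\partial S_d^+$.

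The set $\partial S_d^+\setminus\Sigma$ is covered by countably many open balls, on each of which $\Lambda$ has a locally integrable lower bound. On such a ball apply Lemma \ref{lem:mckean}(ii) with $V=C-\log\det$ and $\ell=0$. Condition \eqref{eq:jump} holds because the determinant is monotone on $S_d^+$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $M$ be an embedded $C^2$ submanifold, and let $z\in M\cap\partial S_d^+$ satisfy $\rank a_z\geq\dim M+2$. By Lindel\"of's theorem it suffices to find a ball $U$ about $z$ such that
\begin{equation}\label{eq:goal}
\PP(T_x<\infty,\ X_{T_x-}\in M\cap U)=0.
\end{equation}

The restriction of $a_z$ to the normal space of $M$ has rank at least two. Taking linear combinations of local defining functions, we get a $C^2$ map $\psi=(\psi_1,\psi_2)$ near $z$ that vanishes on $M$ and for which $G=(\cC(\psi_i,\psi_j))_{i,j}$ equals $I_2$ at $z$. Choose a ball $U'$ about $z$ on which $\psi$ has bounded derivatives up to order two, and such that $G\succeq\frac12I_2$ on $U'\cap S_d^+$. On this set $G$ is H\"older continuous, with exponent $\gamma\in(0,1]$, say. Let $L$ be a Lipschitz constant of $\psi$, and put $\rho=|\psi|$. Let $U$ be a sufficiently small concentric ball and put
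\[
O=\{y\in U\cap S_d^{++}:\rho(y)>0\}.
\]

\emph{Step 1: a Lyapunov function.} Let $\varphi$ be a smooth probability density on $S_d$ with compact support in $S_d^{++}$, and put $G_\varepsilon(y)=\int G(y+\varepsilon y')\varphi(y')\,dy'$. Then $G_\varepsilon-G=O(\varepsilon^\gamma)$, and the derivatives of $G_\varepsilon(y)$ of order $j=1,2$ in $(y,\varepsilon)$ are $O(\varepsilon^{\gamma-j})$. On $O$ define
\[
R(y)=G_{\rho(y)}(y)^{-1/2},\qquad Y=R\psi.
\]
Since $D\rho=O(1)$ and $D^2\rho=O(\rho^{-1})$, we have $D^jR=O(\rho^{\gamma-j})$ for $j=1,2$. Hence $|Y|$ is comparable to $\rho$, $DY=R\,D\psi+O(\rho^\gamma)$ and $D^2Y=O(\rho^{\gamma-1})$. It follows that
\[
\cC(Y_i,Y_j)=\delta_{ij}+O(\rho^\gamma),\qquad\cL Y_i=O(\rho^{\gamma-1}),
\]
locally uniformly in $t$. The function $V=-\log|Y|-|Y|^{\gamma/2}$ is non-negative on $O$ if $U$ is small. Since the logarithm is harmonic in the plane,
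\[
\cL V=-\tfrac18\gamma^2|Y|^{\gamma/2-2}+O(\rho^{\gamma-2}),\qquad\|\nabla V\|\le C_0/\rho.
\]
So $V$ and $\ell=2C_0/\rho$ satisfy the assumptions of Lemma \ref{lem:mckean}.

Call a jump \emph{large} if $X_{t-}\in U$ and $\|\Delta X_t\|>\rho(X_{t-})/(2L)$. Suppose that $t<T_x$, $X_{t-}\in O$, $X_t\in U$, and that there is no large jump at $t$. Then $\rho\geq\rho(X_{t-})/2$ on the segment from $X_{t-}$ to $X_t$, so \eqref{eq:tau} holds at $t$.

\emph{Step 2: large jumps are rare.} Let $\chi\ge0$ be smooth, compactly supported in $U'$ and equal to one on $U$. The functions $f_\varepsilon=\chi\,(\varepsilon+\rho^2)^{1/2}$, $0<\varepsilon\le1$, are uniformly bounded and uniformly Lipschitz. The Hessian of $w\mapsto(\varepsilon+|w|^2)^{1/2}$ on $\R^2$ is positive semidefinite and has the eigenvalue $(\varepsilon+|w|^2)^{-1/2}$. Hence, for $t\le t_0$,
\[
\cL f_\varepsilon\geq\tfrac14\chi\,(\varepsilon+\rho^2)^{-1/2}-C,\qquad f_\varepsilon(X_t)-f_\varepsilon(X_{t-})\geq-C(\|\Delta J_t\|\wedge1).
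\]
Apply It\^o's formula up to $T_n\wedge t_0$, take expectations, and let $n\to\infty$ and $\varepsilon\to0$. This gives
\begin{equation}\label{eq:occ}
\E\int_0^{T_x\wedge t_0}\frac{1_U(X_t)}{\rho(X_t)}\,dt<\infty.
\end{equation}
A large jump requires $\|\Delta J_t\|\wedge1>\rho(X_{t-})/C$. The L\'evy measure of such jumps is at most $Cc_J/\rho(X_{t-})$. By the compensation formula and \eqref{eq:occ}, only finitely many large jumps occur before $T_x\wedge t_0$.

\emph{Step 3: conclusion.} On the event in \eqref{eq:goal} there is almost surely a non-empty interval $(s',T_x)$ without large jumps on which $X_t$ and $X_{t-}$ stay in $U$. By \eqref{eq:occ} and right continuity, it contains a rational $s$ with $X_{s-},X_s\in O$. Then $\tau_s>s$ by Step 1.

We claim that $\rho(X_{\tau_s-})=0$. This is clear if $\tau_s=T_x$. If $\tau_s<T_x$ and $\rho(X_{\tau_s-})>0$, then by Step 1 and right continuity \eqref{eq:tau} holds at $\tau_s$ and for a short time afterwards. This contradicts the definition of $\tau_s$. Thus $V(X_t)\to\infty$ as $t\uparrow\tau_s$, and Lemma \ref{lem:mckean}(i) yields \eqref{eq:goal}.
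\end{proof}

\subsection{Proof of Theorem \ref{th:iff}}

The next lemma expresses $\Lambda$ through values of $\Phi$, uniformly up to the corners of the cone.

\begin{lemma}\label{lem:split}
Let \eqref{eq:sde} be regular and assume \eqref{eq:T}. Let $\omega$ be a common non-decreasing modulus of continuity of $H$ and $Da$ on $\{y\in S_d^+:\|y\|\le R\}$. Let $x\in S_d^{++}$ with $\|x\|\le R$ have spectral decomposition $x=\sum_i\lambda_iu_iu_i^\top$, and put $x_i=x-\lambda_iu_iu_i^\top\in\partial_1$. Then
\begin{equation}\label{eq:split}
\Bigl|\Lambda(x)-\sum_{i=1}^d\frac{\Phi(x_i)}{\lambda_i}\Bigr|\le C\sum_{i=1}^d\frac{\omega(\lambda_i)}{\lambda_i},
\end{equation}
where $C$ depends only on $d$. Moreover, $\Phi$ is bounded on bounded subsets of $\partial_1$.
\end{lemma}

\begin{proof}
By continuity, \eqref{eq:T} holds for all boundary pairs. The zeros of a positive semidefinite quadratic form constitute a linear space. So, by polarisation,
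\begin{equation}\label{eq:polar}
a_z(u\odot v)=0\qquad\text{for }z\in S_d^+\text{ and }u,v\in\ker z.
\end{equation}
Put $P_i=u_iu_i^\top$ and $a_{ij}(y)=a_y(u_i\odot u_j)$, and let $D_i$ be the derivative in the direction $P_i$. In the basis $(u_i)$,
\[
\Lambda(x)=\sum_i\frac{u_i^\top H(x)u_i}{\lambda_i}-\frac12\sum_i\frac{a_{ii}(x)}{\lambda_i^2}-\sum_{i<j}\frac{a_{ij}(x)}{\lambda_i\lambda_j}.
\]
We have $H(x)=H(x_i)+O(\omega(\lambda_i))$. Since $a_{ii}(x_i)=0$, we also have
\[
a_{ii}(x)=\lambda_iD_ia_{ii}(x_i)+O(\lambda_i\omega(\lambda_i)).
\]
For $i\ne j$, \eqref{eq:polar} gives $a_{ij}(x_i-\lambda_jP_j)=0$, and therefore
\[
a_{ij}(x)-a_{ij}(x_j)-a_{ij}(x_i)=\int_0^{\lambda_j}\bigl(D_ja_{ij}(x-sP_j)-D_ja_{ij}(x_i-sP_j)\bigr)ds=O(\lambda_j\omega(\lambda_i)).
\]
Insert these three expansions into the formula for $\Lambda(x)$. The terms evaluated at $x_i$ add up to $\Phi(x_i)/\lambda_i$, which proves \eqref{eq:split}. The identity $a_{ij}(x_i-\lambda_jP_j)=0$ also shows that $a_{ij}(x_i)/\lambda_j$ is bounded in terms of $\sup\|Da\|$. This gives the last assertion.
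\end{proof}

Near a point of $\partial_1$ the smallest eigenvalue $\lambda=\lambda(x)$ is simple, hence smooth. Let $u$ be its unit eigenvector and $(\lambda_j,u_j)_{j\geq2}$ the other eigenpairs. Second order perturbation theory gives $\nabla\lambda=uu^\top$ and
\begin{equation}\label{eq:lambda}
\cL\lambda=u^\top H(x)u-\sum_{j\geq2}\frac{a_x(u\odot u_j)}{\lambda_j-\lambda},\qquad\cC(\lambda)=a_x(uu^\top);
\end{equation}
compare the eigenvalue equations in \cite{Bru,GrMa}.

\begin{proof}[Proof of Theorem \ref{th:iff}]
(i) For $0<\eta<1$ put $V=\lambda^\eta$ and $\ell=\eta\lambda^{\eta-1}$. Then \eqref{eq:jump} holds, because $\lambda$ is $1$-Lipschitz and $s\mapsto s^\eta$ is concave. Moreover
\[
\cL V=\ell\,\Bigl(\cL\lambda-(1-\eta)\frac{\cC(\lambda)}{2\lambda}\Bigr).
\]
If $a_z(uu^\top)>0$, the bracket tends to $-\infty$ as $x\to z$. If \eqref{eq:T} holds, apply the mean value theorem between $x-\lambda uu^\top$ and $x$. It shows that $\cC(\lambda)/\lambda$ converges to the derivative $\kappa$ that appears in the definition of $\Phi(z)$. By \eqref{eq:lambda} the bracket then tends to $\Phi(z)+\eta\kappa/2$, which is negative for small $\eta$ if $\Phi(z)<0$. In both cases Lemma \ref{lem:barrier} applies.

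(ii) Let $\Phi\geq\varepsilon>0$ at all points of $\partial_1$ within distance $2r$ of $z$. Use \eqref{eq:split} with $R=\|z\|+r$, and choose $\delta\in(0,r]$ with $C\omega(\delta)\le\varepsilon$. For $\|x-z\|<r$, the term $(\Phi(x_i)-C\omega(\lambda_i))/\lambda_i$ is non-negative if $\lambda_i\le\delta$, and is bounded otherwise. So $\Lambda$ is bounded below near $z$.

(iii) Clearly (a) implies (b), and (b) implies (c) by (i). Lemma \ref{lem:split} with a linear modulus $\omega$ shows that (c) implies (d). Under (d) the set $\Sigma$ is empty, and Theorem \ref{th:general} gives (a).
\end{proof}

\subsection{Two lemmas on equation (\ref{eq:model})}

\begin{lemma}\label{lem:model}
Equation \eqref{eq:model} is regular and satisfies \eqref{eq:T}. It is Lipschitz regular if $\alpha\in\{1/2,1\}$. For $z\in\partial_1$ with unit null vector $u$,
\[
\Phi(z)=\begin{cases}u^\top(b+\Gamma(z))u-(d+1)q(u),&\alpha=1/2,\\ \theta(z,u),&\alpha>1/2.\end{cases}
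\]
\end{lemma}

\begin{proof}
The coefficient of $dB_{ij}$ in $d\langle X,y\rangle$ is $2(QyX^\alpha)_{ji}$, so
\begin{equation}\label{eq:a}
a_x(y,y')=4\tr(Qyx^{1+p}y'Q^\top).
\end{equation}
This is polynomial in $x$ if $p\in\{0,1\}$. For a polynomial $f$, the derivative of $x\mapsto f(x)$ acts in an eigenbasis of $x$ as entrywise multiplication by divided differences of $f$. Its norm is thus at most $\sup_{[0,R]}|f'|$ when $0\preceq x\preceq RI_d$. Approximating $s^{1+p}$ by polynomials in $C^1[0,R]$ proves regularity for all $p$.

If $u,v$ are orthonormal eigenvectors of $x$ with eigenvalues $\lambda,\mu$, then \eqref{eq:a} gives
\begin{equation}\label{eq:auv}
a_x(uu^\top)=4\lambda^{1+p}q(u),\qquad a_x(u\odot v)=\lambda^{1+p}q(v)+\mu^{1+p}q(u).
\end{equation}
The remaining claims follow, since $u^\top(z\beta+\beta^\top z)u=0$.
\end{proof}

\begin{lemma}\label{lem:reach}
Consider \eqref{eq:model} with a subordinator $J$. If $z$ is accessible, $x\in S_d^{++}$, and $z-x=MQ+Q^\top M^\top$ for some $M\in M_d$, then $\PP(T_x\le t)>0$ for all $t>0$.
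\end{lemma}

\begin{proof}
Choose $y=x+s(z-x)$ with $0<s<1$, and $\varepsilon>0$, such that $\PP(T_{y'}\le t/2)>0$ whenever $\|y'-y\|<\varepsilon$. We may assume that the closed $\varepsilon$-neighbourhood of the segment $[x,y]$ lies in $S_d^{++}$. For $0<h<t/2$ put
\[
Z_r=X_r-x-\frac rh(y-x),\qquad\zeta=h\wedge\inf\{r:\|Z_r\|\geq\varepsilon\}.
\]
Then $\zeta<T_x$. By Girsanov's theorem with a bounded integrand,
\[
\tilde B=B-\frac sh\int_0^{\cdot\wedge\zeta}X_r^{-\alpha}M\,dr
\]
is a Brownian motion under an equivalent measure $\tilde\PP$. The density process is continuous, so the compensator of $J$, and hence its law, is unchanged. Now $Z_\zeta$ is a sum of integrals over $[0,\zeta]$ with respect to $d\tilde B$, $dr$ and $dJ$, with integrands bounded independently of $h$. So $\tilde\PP(\|Z_\zeta\|<\varepsilon)>0$ for small $h$. On this event $\zeta=h$ and $\|X_h-y\|<\varepsilon$. The Markov property at time $h$ finishes the proof.
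\end{proof}

\subsection{Proof of Theorem \ref{th:gcir}}\label{sec:critical}

Identify the matrices $z\in S_d^+$ satisfying $zu=0$ with the positive semidefinite operators on $u^\perp$. Then
\[
\theta(z,u)=u^\top bu+\langle A(u),z\rangle-q(u)\tr z^p.
\]
Let $q(u)>0$. If $v^\top A(u)v\le0$ for some non-zero $v\perp u$, then $\theta(svv^\top,u)\to-\infty$ as $s\to\infty$. Suppose instead that $A(u)$ is positive definite. The function $\tr z^p$ is strictly concave \cite[Theorem 2.10]{Carlen}, with gradient $pz^{p-1}$. So $\theta(\cdot,u)$ has the unique minimiser
\[
z_*(u)=\bigl(p\,q(u)A(u)^{-1}\bigr)^{1/(1-p)}\in\partial_1.
\]
This also proves \eqref{eq:m}. By Corollary \ref{cor:gcir}(ii) we may assume from now on that $m\geq0$.

\medskip
\emph{Step 1: the cases $d\geq3$ and $m\not\equiv0$.} If $q(u)=0$, then $m(u)\geq0$ forces $A(u)\succeq0$, so $\theta(\cdot,u)\geq u^\top bu>0$. Hence \eqref{eq:Sigma} gives
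\[
\Sigma\subset\{z_*(u):q(u)>0,\ m(u)=0\}\subset M:=\{z_*(u):q(u)>0\}.
\]
The map $z_*$ is even and real analytic, and the line $\R u$ is recovered smoothly as the kernel of $z_*(u)$. So $M$ is an embedded submanifold of dimension $d-1$.

Let $z=z_*(u)$ and $a_z(y)=0$. By \eqref{eq:a}, $Qyz=0$, that is, $Qy=vu^\top$ for some vector $v$. The matrix $QyQ^\top=v(Qu)^\top$ is symmetric and $Qu\ne0$. So $v=cQu$ for some $c\in\R$, and $Q(y-cuu^\top)=0$. Since $\rank Q\geq2$, the symmetric matrices annihilated by $Q$ form a space of dimension at most $(d-1)(d-2)/2$. Therefore
\[
\rank a_z\geq\frac{d(d+1)}2-\frac{(d-1)(d-2)}2-1=2d-2.
\]
For $d\geq3$ this is at least $\dim M+2$, so $\Sigma$ is thin. For $d=2$ the matrix $Q$ is invertible, and $m$ is analytic on the unit circle. If $m\not\equiv0$, then $\Sigma$ is finite and again thin. In both cases Theorem \ref{th:general} gives global solvability.

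\medskip
\emph{Step 2: coordinates for $d=2$ and $m\equiv0$.} Fix a unit vector $u_0$ and put $z=z_*(u_0)$ and $q_0=q(u_0)$. For $x$ near $z$ write
\[
x=\lambda uu^\top+\mu vv^\top,\qquad\lambda<\mu,\qquad v=(-u_2,u_1)^\top,
\]
where $\lambda,\mu,u$ are smooth in $x$ and $u(z)=u_0$. Put $v_0=v(z)$ and $z_*(u)=\mu_*(u)vv^\top$, and define
\[
\xi=\mu-\mu_*(u).
\]
The function $\mu\mapsto\theta(\mu vv^\top,u)$ has the minimum zero at $\mu_*(u)$. By Taylor's formula it equals $(\kappa+o(1))\xi^2$ as $x\to z$, where
\[
\kappa=\tfrac12p(1-p)\,q_0\,\mu_*(u_0)^{p-2}>0.
\]
From \eqref{eq:lambda}, \eqref{eq:a} and \eqref{eq:auv} we obtain, as $x\to z$,
\begin{equation}\label{eq:local}
\begin{gathered}
\cL\lambda=(\kappa+o(1))\xi^2+O(\lambda),\qquad\cC(\lambda)=(4q_0+o(1))\lambda^{1+p},\\
\cL\xi=O(1),\qquad\cC(\xi)=\varsigma^2+o(1),\qquad\cC(\lambda,\xi)=O(\lambda^{1+p}),
\end{gathered}
\end{equation}
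where $\varsigma^2=a_z(\nabla\xi(z))$. By Step 1, $a_z$ vanishes only on multiples of $u_0u_0^\top$. Since $\langle\nabla\xi(z),v_0v_0^\top\rangle=1$, we can take $\varsigma>0$.

\medskip
\emph{Step 3: non-attainment for $\alpha>3/4$, that is, $p>1/2$.} The drift of $-\log\lambda$ is unbounded above only in a layer $|\xi|\le C\lambda^{p/2}$. We add a corrector in this layer. For $\chi\in C_c^\infty(\R)$ put
\[
w=\xi\lambda^{-p/2},\qquad f=\lambda^{2p-1}\chi(w),\qquad V=-\log\lambda-f.
\]
Then $\partial_\lambda^i\partial_\xi^jf=O(\lambda^{2p-1-i-jp/2})$, and $\cL\lambda=O(\lambda^p)$ on the support of $f$. By \eqref{eq:local},
\[
\cL f=\tfrac12\lambda^{p-1}\chi''(w)\,\cC(\xi)+O(\lambda^{3p-2})+O(\lambda^{3p/2-1}).
\]
Both error terms are $o(\lambda^{p-1})$, because $p>1/2$. Hence, as $x\to z$,
\[
\lambda^{1-p}\cL V\le2q_0-\tfrac12\kappa w^2-\tfrac12\varsigma^2\chi''(w)+o(1).
\]
Take $\chi_0\in C_c^\infty(\R)$ with $\chi_0(w)=w^2$ on $[-1,1]$, and set $\chi(w)=(2q_0+2)\varsigma^{-2}R^2\chi_0(w/R)$. Then $\frac12\varsigma^2\chi''=2q_0+2$ on $[-R,R]$, and $\chi''$ is bounded independently of $R$. For large $R$ we thus have $\frac12\kappa w^2+\frac12\varsigma^2\chi''(w)\geq2q_0+2$ for all $w$. So $\cL V\le-\lambda^{p-1}$ on $O=U\cap S_d^{++}$, for a small ball $U$ about $z$.

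Regard $V$ as a function of $(\lambda,\xi)$. For small $\lambda$ and all $\xi$ it is positive and satisfies
\[
\partial_\lambda V=-\lambda^{-1}+O(\lambda^{2p-2})<0,\qquad|\partial_\xi V|\le C\lambda^{3p/2-1}.
\]
The smallest eigenvalue is monotone in $x$. Changing first $\xi$ and then $\lambda$, we obtain \eqref{eq:jump} with $\ell=C\lambda^{3p/2-1}=o(\lambda^{p-1})$. By Lemma \ref{lem:mckean}(ii), almost surely $X_{T_x-}\notin U$ on $\{T_x<\infty\}$. Finitely many such balls cover the compact curve $M\supset\Sigma$, so Theorem \ref{th:general}(i) gives $T_x=\infty$.

\medskip
\emph{Step 4: a scale invariant model for $p\le1/2$.} Let $J=0$ from now on. Put
\[
\rho=\frac{\lambda^{(1-p)/2}}{(1-p)\sqrt{q_0}},\qquad y=\frac\xi\varsigma,\qquad r=\sqrt{\rho^2+y^2}.
\]
By \eqref{eq:local}, as $x\to z$ we have $\cC(\rho)\to1$, $\cC(y)\to1$, $\cC(\rho,y)\to0$, $\cL y=O(1)$ and
\begin{equation}\label{eq:rho}
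\cL\rho=(k+o(1))\frac{y^2}{\rho^3}-\Bigl(\frac1{1-p}-\frac12+o(1)\Bigr)\frac1\rho.
\end{equation}
Here $k$ is the limit of $\frac12(1-p)\kappa\varsigma^2\rho^4/\lambda$. Thus $k=0$ if $p<1/2$, and $k=4\kappa\varsigma^2/q_0^2$ if $p=1/2$.

Choose $u_0$ to maximise $q$ on the unit circle. We claim that then $k\le2$ for $p=1/2$. In this case
\[
\theta(\mu vv^\top,u)=u^\top bu+g(u)\mu-q(u)\sqrt\mu,
\]
where $g(u)=u^\top\Gamma(vv^\top)u$ is a positive quartic form in $u$. Since $m\equiv0$, we have $\sqrt{\mu_*(u)}=2u^\top bu/q(u)$ on the circle, and the polynomial identity
\[
4\,(u^\top bu)\,g(u)=q(u)^2|u|^2
\]
holds. In particular the quadratic form $u^\top bu$ is positive definite, hence irreducible over $\R$. By unique factorisation it is proportional to $q(u)$ or to $|u|^2$. On the circle, $\mu_*$ is therefore constant or proportional to $q^{-2}$. In either case it is stationary at $u_0$. So $\nabla\xi(z)=v_0v_0^\top$ and $\varsigma^2=4q(v_0)\mu_*(u_0)^{3/2}$. This gives $k=2q(v_0)/q(u_0)\le2$, as claimed.

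\medskip
\emph{Step 5: a barrier for $p\le1/2$.} For constants $c_0,c_1>0$ put
\[
w=\frac{\rho^2}{y^2},\qquad D(w)=w^2+c_1w+c_0,\qquad h(w)=\frac{w^2}{D(w)},\qquad\Psi=\log|y|+\frac12\int_0^w\frac{s\,ds}{D(s)}.
\]
Up to an additive constant,
\[
\Psi=\log|\rho|+\frac12\int_0^{1/w}\frac{c_1+c_0s}{1+c_1s+c_0s^2}\,ds.
\]
So $\Psi$ extends smoothly to $\R^2\setminus\{0\}$, and $\Psi-\log r$ is homogeneous of degree zero. Its derivatives of order $j\geq1$ are therefore $O(r^{-j})$. Explicitly,
\[
\rho\Psi_\rho=h,\qquad y\Psi_y=1-h,\qquad\rho^2\Psi_{\rho\rho}=2wh'-h,\qquad y^2\Psi_{yy}=2wh'-(1-h).
\]
Since $0\le h\le C\rho^4/r^4$, we have $(y^2\rho^{-3}+\rho^{-1})\Psi_\rho=O(r^{-2})$. Hence the error terms of Step 4 contribute $o(r^{-2})$ to $\cL\Psi$. By \eqref{eq:rho}, the main terms contribute
\[
\frac1{\rho^2}\Bigl(w(1+w)h'-\frac w2(1-h)+\Bigl(\frac kw-\frac1{1-p}\Bigr)h\Bigr).
\]
Using $h'=(c_1w^2+2c_0w)/D^2$ and $r^2=\rho^2(1+w)/w$, we arrive at
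\[
r^2\cL\Psi=\frac{(1+w)P(w)}{D(w)^2}+o(1),
\]
where the value at $y=0$ is understood as the limit $w\to\infty$, and
\[
P(w)=(1+w)(c_1w^2+2c_0w)-D(w)\Bigl(\Bigl(\frac1{1-p}+\frac{c_1}2\Bigr)w+\frac{c_0}2-k\Bigr).
\]
If $p<1/2$, take $c_1=1$ and $c_0=1/4$. Since $k=0$ and $1/(1-p)\geq1$,
\[
P(w)\le-\tfrac12w^3-\tfrac18w^2-\tfrac1{32}.
\]
If $p=1/2$, take $c_1=3$ and $c_0=5$. Since $k\le2$,
\[
P(w)\le-\tfrac12\bigl(w(w-2)^2+14w+5\bigr).
\]
In both cases $(1+w)P(w)/D(w)^2$ is bounded above by a negative constant on $[0,\infty]$. So $\cL\Psi\le-\varepsilon r^{-2}$ near $z$ for some $\varepsilon>0$, while $\cC(\Psi)=O(r^{-2})$.

For small $\eta\in(0,1)$, the function $V=e^{\eta\Psi}$ is comparable to $r^\eta$ and satisfies
\[
\cL V=\eta V\bigl(\cL\Psi+\tfrac12\eta\,\cC(\Psi)\bigr)\le-\tfrac12\varepsilon\eta Vr^{-2}.
\]
Thus $V\to0$ and $\cL V\to-\infty$ as $x\to z$. By Lemma \ref{lem:barrier}, $z$ is accessible. Since $Q$ is invertible, Lemma \ref{lem:reach} gives $\PP(T_x\le t)>0$ for all $x$ and $t>0$. This completes the proof of Theorem \ref{th:gcir}.\qed

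\begin{remark}\label{rem:rank}
The assumption $\rank Q\geq2$ cannot be dropped. Take $d=2$, $\alpha=2/3$, $J=0$ and
\[
Q=\diag(1,0),\quad b=\diag(\tfrac23,2),\quad\beta=\diag(0,-1),\quad\Gamma(x)=\diag(\tfrac13x_{22},0).
\]
Then $\mu_*(u)=|u_1|^{-3}$ for $u_1\neq0$, and $m(u)=\frac23(1-|u_1|)(3+2|u_1|)$. So $m\geq0$ and $m\not\equiv0$.

Since $dX_{22}=2(1-X_{22})dt$, the plane $\{x_{22}=1\}$ is invariant. Let $x$ tend to $z=\diag(0,1)$ within this plane, and now put $\xi=x_{12}$. Then $u_2^2=(1+o(1))\xi^2$ and $\mu-\mu_*(u)=O(\xi^2)$. Hence $\theta(\mu vv^\top,u)=m(u)+O(\xi^4)$, and \eqref{eq:local} holds along the plane with $\kappa=5/3$ and $q_0=\varsigma=1$. The proof of Lemma \ref{lem:barrier} evaluates $\cL V$ only along the path. So the barrier of Step 5 shows that the boundary is reached with positive probability from points of the plane near $z$.
\end{remark}

\section{Conclusion}\label{sec:final}

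For Lipschitz regular equations, the localised criterion of \cite{MPS} is exact and can be checked on the matrices of rank $d-1$. This covers Wishart and GARCH diffusions with arbitrary $Q$. For GCIR processes that criterion is not exact, and Theorem \ref{th:gcir} gives the exact one for affine drifts.

Some critical cases with $1/2<\alpha<1$ are not classified here. They arise when $\theta$ is non-negative with zeros, and either $\Gamma$ is non-linear, or $Q$ has rank one, or $b$ is degenerate on $\ker Q$. Remark \ref{rem:rank} shows that the answer changes in rank one. In the case $d=2$, $\alpha\le3/4$, $m\equiv0$ we proved attainment for $J=0$, and did not determine which subordinators prevent it. Finally, we have not considered the continuation of solutions beyond $T_x$.

\end{document}
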